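# An exact and asymptotically optimal criterion of anomalous diffusion under localisation errors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Localisation errors can make a Brownian trajectory look anomalous. The coefficient of variation of the single-trajectory power spectrum, studied by Sposini et al. as a criterion of anomalous diffusion, is insensitive to these errors for subdiffusion, but not for normal diffusion, where false alarms arise. We compute it exactly in the presence of both static and dynamic errors, and then construct a criterion from which the errors drop out. The new statistic is a count obtained from one trajectory. For normal diffusion it is exactly binomial at every trajectory length, for any exposure profile and any independent symmetric static errors, even when the diffusivity fluctuates. For fractional Brownian motion it gives the correct verdict with probability tending to one, for every Hurst index other than 1/2. Close to 1/2 its detection probability asymptotically attains the Neyman–Pearson bound for Gaussian errors, including the constant. Exact robustness therefore costs no sensitivity to leading order.

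## I. Introduction

A basic question about a single-particle track is whether the motion is Brownian or has a mean squared displacement growing as $t^{2H}$ with $H\neq1/2$. The standard model of anomalous diffusion with memory is fractional Brownian motion (FBM), the centred Gaussian process with

$$\langle X_tX_{t'}\rangle=D\left(t^{2H}+t'^{2H}-|t-t'|^{2H}\right),\qquad 0<H<1. \tag{1}$$

A camera does not record $X_t$ itself. Photon noise adds a static error, and averaging over the exposure adds a dynamic one. Both can imitate an anomaly [1,2], and current classification software often labels Brownian tracks as anomalous [3].

Krapf et al. [4] proposed to decide the question with the coefficient of variation $\gamma$ of the single-trajectory power spectral density (PSD). For pure FBM it tends to $1$, $\sqrt5/2$ and $\sqrt2$ in the subdiffusive, normal and superdiffusive regimes, and for centred Gaussian processes it always lies in $[1,\sqrt2]$ [5]. Sposini et al. [6] treated the static error analytically and the dynamic error numerically. They found that the subdiffusive value survives both errors and that the Brownian value survives neither. Moreover, $\gamma$ is an ensemble quantity, and it comes without a probability of false alarm.

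Other methods meet some of these needs. The test of Ref. [7] is calibrated for error-free Brownian motion, and that of Ref. [8] for Gaussian errors of prescribed size. Errors can also be fitted or removed by resampling [9–12]. Optimal estimation of $H$ in additive noise is understood asymptotically [13,14], with efficient constants for Gaussian models [14]. To our knowledge, no criterion has been both exactly valid under unknown errors and optimally sensitive.

Here we construct one, and show that: (i) for normal diffusion its law is exactly known and independent of both errors; (ii) it recognises every subdiffusive and every superdiffusive FBM; (iii) asymptotically, no valid criterion detects a small anomaly with higher probability, even if it need only be valid for Gaussian errors and constant $D$.

Several ingredients are classical. That the errors affect only lags 0 and 1 of the Brownian displacement covariance is the basis of Refs. [9,10]. Exact tests from conditional symmetry, and from splitting a moving-average series, are due to Dufour and co-workers [15,16]. Our weights are an efficient score in the sense of Neyman, related to Robinson's test for fractional integration [17], and the barrier rule goes back to Wald [18]. Finite-sample validity has been combined with efficiency for the mean of bounded data [19,20]. Those results do not directly cover our setting, where the scores are not martingale differences and the alternative has long memory.

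## II. Results and Discussion

### A. Analytical predictions for the coefficient of variation

We take the frame time as the unit of time and consider one coordinate. The recorded positions are

$$Y_n=\int_0^1X_{n+u}\,s(du)+e_n,\qquad n=0,\dots,N. \tag{2}$$

(i) The static errors $e_n$ are, unless stated otherwise, independent of $X$ and of each other, identically distributed and symmetric, with variance $\sigma^2$.

(ii) The dynamic error is described by the shutter function $s$, a probability distribution on $[0,1]$. Let $U$ be the difference of two independent times drawn from $s$. A uniform exposure of duration $\tau_e$ has $\langle|U|\rangle=\tau_e/3$. In general $\langle|U|\rangle\le1/2$, and we exclude the case of equality, which is two equal flashes at the ends of the frame.

From Eq. (1), the recorded mean squared displacement at lag $k\ge1$ is

$$V(k)=2D\left\langle|k+U|^{2H}-|U|^{2H}\right\rangle+2\sigma^2. \tag{3}$$

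At $H=1/2$ it equals $2D(k+x)$, where $x=\sigma^2/D-\langle|U|\rangle$.

The PSD is $S(\omega)=N^{-1}|\sum_{n=1}^Ne^{i\omega n}Y_n|^2$, and $\gamma$ is its standard deviation divided by its mean. For Gaussian errors and any Fourier frequency $\omega=2\pi j/N\in(0,\pi)$ we obtain (see Methods)

$$\gamma^2=1+\left[\frac{\sum_{k=1}^{N-1}V(k)\sin\omega k}{\sin\omega\,\sum_{k=1}^{N-1}(N-k)V(k)\cos\omega k}\right]^2. \tag{4}$$

This is exact for all $H$, $N$ and $s$. For Brownian motion it reduces to

$$\gamma^2=1+\frac{1}{4\left[1+x\sin^2(\omega/2)\right]^2}. \tag{5}$$

For $\omega\ll1$ and no blur, Eq. (5) reproduces the normal-diffusion formula of Ref. [6], with $\sigma^2$ as the spectral level of the noise. It also explains the rise of $\gamma$ seen in the simulations there, because blur makes $x$ negative. For full exposure and $\sigma=0$, $\gamma$ approaches $5/4$ at the Nyquist frequency.

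As $x$ and $\omega$ vary, Eq. (5) covers the interval $(1,\sqrt2)$. Brownian motion can thus come arbitrarily close to either anomalous value, and a robust criterion needs a different statistic.

### B. Construction of the criterion

Let $\Delta_n=Y_n-Y_{n-1}$ and $r_k=\langle\Delta_n\Delta_{n+k}\rangle$. For Brownian motion $r_0=2D(1+x)$, $r_1=-Dx$, and all other $r_k$ vanish. The displacement spectrum is

$$f(\omega)=v\,|1-\theta e^{i\omega}|^2,\qquad \theta=\frac{\sqrt{1+2x}-1}{\sqrt{1+2x}+1},\qquad v=\frac{2D}{(1-\theta)^2}. \tag{6}$$

Both errors live in the span of $1$ and $\cos\omega$. We therefore weight the PSD of the displacements with a function orthogonal to these two. Define

$$W(p)=\langle\cosh pU\rangle\left(\frac{\sinh(p/2)}{p/2}\right)^2,\qquad a_k(\theta)=(1-\theta)^2\int_0^\infty\frac{W(p)\,e^{-kp}}{(1-\theta e^{-p})^2}\,dp, \tag{7}$$

$$I(\theta)=\sum_{k\ge2}a_k(\theta)^2. \tag{8}$$

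For $N\ge3$ put $L=\lceil\ln N\rceil$, $m=\lceil N^{1/4}\rceil$, $N_0=\lceil\sqrt N\rceil$, $K=\sqrt{N/m}$ and $K'=K+2L$. The criterion has four steps.

*1. Calibration.* Compute the empirical covariances $\hat r_0,\hat r_1$ of $\Delta_1,\dots,\Delta_{N_0}$. As in Ref. [10], estimate $x$ by $-2\hat r_1/(\hat r_0+2\hat r_1)$, and raise this value to $-\langle|U|\rangle$ if it is smaller. Obtain $\hat\theta$ from Eq. (6) and set $\hat v=\hat r_0/(1+\hat\theta^2)$. Round $\hat\theta$ and $\ln\hat v$ towards zero to multiples of $1/L$. If $\hat r_0+2\hat r_1\le0$, take $\hat\theta=0$ and $\hat v=1$.

*2. Scores.* Form the polynomial

$$\phi(z)=\sum_{k=2}^{3L}\phi_kz^k=I(\hat\theta)^{-1/2}\Big(\sum_{j=0}^L\hat\theta^jz^j\Big)^2\sum_{k=2}^La_k(\hat\theta)z^k. \tag{9}$$

Let $\psi$ clip its argument to $[-\sqrt L,\sqrt L]$. For $n$ between $n_0=N_0+3L+2$ and $N$, define

$$\xi_n=\frac{\Delta_n}{\sqrt{\hat v}},\qquad A_n=\sum_k\phi_k\,\xi_{n-k},\qquad d_n=\psi(\xi_n)\,\psi(A_n), \tag{10}$$

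and put $d_n=0$ for $n>N$. Apart from clipping and edge terms, $\sum_nd_n$ is proportional to the PSD of the displacements integrated against $\mathrm{Re}\,\phi(e^{i\omega})$.

*3. Runs.* Set $\tau_0=n_0-3$. For $i=1,\dots,m$, add up scores starting from the index $\tau_{i-1}+3$. Let $\tau_i$ be the first index at which this sum has modulus at least $K$, or which is at least $N$. Include one further score, so that the run total is

$$R_i=\sum_{n=\tau_{i-1}+3}^{\tau_i+1}d_n. \tag{11}$$

One score is skipped between successive runs. Since $|d_n|\le L$, we have $|R_i|\le K'$.

*4. Count.* Independently for each run, draw $\beta_i=\pm1$ with probabilities $(1\pm R_i/K')/2$. Let $B$ be the number of plus signs and $Z=(2B-m)/\sqrt m$.

Fix a level $q<1/2$. Let $b_q$ be the smallest integer that the number of heads in $m$ fair tosses reaches with probability at most $q$. We declare **superdiffusion** if $B\ge b_q$ and **subdiffusion** if $B\le m-b_q$.

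### C. Analysis of normal diffusion

The only property of normal diffusion that we need is the following.

**(N)** There is an increasing family of $\sigma$-fields $\mathcal F_n$ such that $\Delta_n$ is $\mathcal F_n$-measurable and is symmetrically distributed given $\mathcal F_{n-2}$.

Suppose that, given a possibly random history of diffusivities, shutter functions and photon numbers, $X$ has independent symmetric increments. Suppose also that, given this history, the $e_n$ are symmetric and independent of $X$ and of each other. Let $\mathcal F_n$ contain the history, the path up to time $n+1$ and the errors up to frame $n$. Then (N) holds, because $\Delta_n$ involves only $e_{n-1}$, $e_n$ and the increments of $X$ after time $n-1$.

Thus (N) allows fluctuating diffusivity, photobleaching, and errors of infinite variance. It also survives concatenating the displacements of independent, dissimilar trajectories.

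**Result 1.** *Under (N), for every $N$,*

$$\Pr(B=j)=2^{-m}\binom mj,\qquad j=0,\dots,m. \tag{12}$$

*Each of the two verdicts is therefore a false alarm with a known probability, at most $q$.*

Equation (12) does not need an accurate calibration or the true shutter function. It holds for any prescribed $L\ge2$, $m$, $N_0$ and $K$.

### D. Analysis of anomalous diffusion

**Result 2.** *Let $X$ be FBM with any $H\neq1/2$. The true shutter may differ from the one used in the criterion.*

*(a) For any fixed values of $\hat\theta$ and $\hat v$, the mean score $\langle d_n\rangle$ is non-zero and has the sign of $H-1/2$. This holds for independent symmetric errors of arbitrary laws.*

*(b) For identically distributed errors of any finite variance, the probability of the correct verdict tends to one as $N\to\infty$.*

The hardest case is $H$ close to $1/2$. Let $\Phi$ be the standard normal distribution function, with $\Phi(z_q)=1-q$.

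**Result 3.** *Fix $D>0$, $\sigma>0$ and $h\ne0$. Let the errors be Gaussian, let the criterion use the true shutter, and let $H=1/2+h/\sqrt N$. Write $I=I(\theta)$, with $\theta$ from Eq. (6).*

*(a) As $N\to\infty$, $Z$ converges in law to a normal variable with mean $h\sqrt I$ and variance one. The probability of the correct verdict tends to*

$$\Phi\big(|h|\sqrt I-z_q\big). \tag{13}$$

*(b) Consider any test based on the displacements whose false-alarm probability is at most $q$ for all Brownian motions with this shutter and Gaussian errors. The upper limit of its detection probability is at most (13).*

The competitors in (b) include likelihood-based, Bayesian and machine-learning classifiers, provided that they control false alarms. They need to do so only for a two-parameter Gaussian family, whereas $B$ does so for the whole class (N).

Equation (13) gives the resolution limit of a trajectory. Detection with probability $1-q$ is asymptotically possible exactly down to

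$$|H-1/2|=\frac{2z_q}{\sqrt{NI}}. \tag{14}$$

For negligible errors $I\approx0.68$, and the limit at $q=0.05$ is about $4.0/\sqrt N$. For strong static noise,

$$I\sim\frac{\pi^2-4}{8}\,\frac{\sqrt{2D}}{\sigma}. \tag{15}$$

The numerical constant in Eq. (15) agrees with the large-noise efficient variance of Ref. [14] at $H=1/2$. Equation (8) covers every noise level and includes blur.

### E. Range of validity

*Correlated errors.* Suppose that $\Delta_n$ is symmetric given $\mathcal F_{n-\ell}$. Result 1 then holds with the same proof after three changes: use only lags $k\ge\ell$, include $\ell-1$ further scores in each run and skip the next $\ell-1$, and take $K'=K+\ell L$. The Ornstein–Uhlenbeck error of Ref. [6], with known frame-to-frame correlation $\rho$, is covered by using $Y_n-\rho Y_{n-1}$ and $\ell=3$.

Some restriction on the errors is unavoidable. A test that is valid for *all* stationary Gaussian errors detects the FBM model (2) with Gaussian errors, $\sigma>0$, with probability at most $q$, whatever $H$ and $N$ (see Methods).

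*Type of anomaly.* The criterion detects memory in the displacements. Scaled Brownian motion and continuous-time random walks with symmetric jumps satisfy (N) and are not flagged. The high-frequency limit of $\gamma$ likewise misses scaled Brownian motion [21]. Drift and confinement violate (N), so they must be excluded before a verdict is attributed to FBM.

*Randomisation.* Step 4 removes the effect of overshooting the barrier. In the setting of Result 3 its influence on $Z$ vanishes as $N\to\infty$. It can be avoided by using $\bar Z=\sum_iR_i/(K'\sqrt m)$. The $R_i$ are bounded martingale differences under (N), so the Azuma–Hoeffding inequality gives the conservative bound $\Pr(\pm\bar Z\ge y)\le e^{-y^2/2}$ for $y>0$.

## III. Conclusions

The coefficient of variation of a Brownian trajectory depends on the localisation errors through Eq. (5), and it can approach either of the values that signal an anomaly. The count $B$ has no such dependence. Its false-alarm probability is exact for a single trajectory, it recognises both anomalous regimes of FBM, and it reaches the resolution limit (14).

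Results 2(b) and 3 are asymptotic. They require $L/K$ and $1/m$ to become small, which happens slowly, and we have not optimised these parameters for short tracks. We report no simulations or experiments. Since Result 1 holds for all parameter values, they can be tuned in advance without affecting validity.

## IV. Methods

Below, $c$ and $C$ are positive constants. They may depend on the model, but not on $N$, and they are uniform for $(\hat\theta,\hat v)$ in compact subsets of $(-1,1)\times(0,\infty)$.

### A. Coefficient of variation and covariances

Let $\hat Y=\sum_{n=1}^Ne^{i\omega n}Y_n$. Wick's theorem gives $\gamma^2=1+|\langle\hat Y^2\rangle|^2/\langle|\hat Y|^2\rangle^2$. At a Fourier frequency $\sum_ne^{i\omega n}=0$, so $\langle Y_nY_{n'}\rangle$ may be replaced by $-V(|n-n'|)/2$, with $V(0)=0$. Summing along diagonals yields

$$\langle|\hat Y|^2\rangle=-\sum_{k=1}^{N-1}(N-k)V(k)\cos\omega k,\qquad \langle\hat Y^2\rangle=\frac{e^{i\omega}}{\sin\omega}\sum_{k=1}^{N-1}V(k)\sin\omega k.$$

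This proves Eq. (4). Equation (5) follows from

$$\sum_{k=1}^{N-1}(k+x)\sin\omega k=-\frac N2\cot\frac\omega2,\qquad \sum_{k=1}^{N-1}(N-k)(k+x)\cos\omega k=-\frac N2\left[\frac1{\sin^2(\omega/2)}+x\right].$$

For $k\ge2$, $r_k$ is half the second difference of $V$. Hence $r_k=2DH(2H-1)\langle(k+U+U')^{2H-2}\rangle$, where $U'$ is independent of $U$ and has the triangular density on $[-1,1]$. We write the power as a Laplace integral and use $\langle e^{-p(U+U')}\rangle=W(p)$. With $\epsilon=H-1/2$ this gives

$$r_k=\frac{4DH\epsilon}{\Gamma(2-2H)}\int_0^\infty p^{-2\epsilon}\,W(p)\,e^{-kp}\,dp,\qquad k\ge2. \tag{16}$$

Since $1\le W(p)\le e^{2p}\min(1,p^{-2})$, we have

$$|r_k|\le Ck^{2H-2},\qquad 0<a_k\le C/k,\qquad \sum_k|\phi_k|\le C\ln L.$$

The sequence $(a_k(\theta))$ is also continuous in $\theta$ in the $\ell^2$ norm.

For $|\epsilon|\le1/8$, the factor $2Hp^{-2\epsilon}/\Gamma(2-2H)$ differs from one by at most $C|\epsilon|(p^{1/3}+p^{-1/3})$. Therefore

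$$|r_k-2D\epsilon g_k|\le C\epsilon^2k^{-2/3},\qquad g_k=\int_0^\infty W(p)e^{-kp}\,dp. \tag{17}$$

### B. Normal diffusion: proof of Result 1

For $n\ge n_0$, both $\hat v$ and $A_n$ are $\mathcal F_{n-2}$-measurable. Since $\psi$ is odd and bounded, (N) gives

$$\langle d_n\,|\,\mathcal F_{n-2}\rangle=0. \tag{18}$$

Put $\mathcal F_n=\mathcal F_N$ for $n>N$. The $\tau_i$ are bounded stopping times, and $R_i$ is measurable with respect to $\mathcal G_i=\mathcal F_{\tau_i+1}$. For any event $\mathcal A\in\mathcal G_{i-1}$,

$$\mathcal A\cap\{\tau_{i-1}+3\le n\le\tau_i+1\}=\mathcal A\cap\{\tau_{i-1}+1\le n-2\}\cap\{\tau_i>n-2\}\in\mathcal F_{n-2}. \tag{19}$$

This is the reason for including one extra score and skipping the next. Multiplying the indicator of (19) by $d_n$, averaging and summing over $n$ gives $\langle R_i|\mathcal G_{i-1}\rangle=0$.

The auxiliary random numbers are independent of the data. Given $\mathcal G_{i-1}$ and $\beta_1,\dots,\beta_{i-1}$, the sign $\beta_i$ is therefore $+1$ with probability exactly $1/2$. The $\beta_i$ are thus independent fair signs, which proves Eq. (12). ∎

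For any process, conditionally on the data,

$$\langle Z\,|\,\text{data}\rangle=\bar Z,\qquad \mathrm{Var}(Z\,|\,\text{data})=1-\frac{\sum_iR_i^2}{mK'^2}\le1. \tag{20}$$

The thresholds on $Z$ tend to $\pm z_q$, by the de Moivre–Laplace theorem.

### C. Fixed Hurst index: proof of Result 2

We use the Gaussian interpolation formula, an integrated form of Price's theorem [22]. For centred jointly Gaussian vectors $G,G'$ and bounded Lipschitz functions $F_1,F_2$,

$$\mathrm{Cov}\big(F_1(G),F_2(G')\big)=\sum_{i,j}\langle G_iG'_j\rangle\int_0^1\big\langle\partial_iF_1(G)\,\partial_jF_2(G')\big\rangle_t\,dt. \tag{21}$$

In $\langle\cdot\rangle_t$ the two vectors keep their own laws, and their cross-covariance is multiplied by $t$.

#### 1. Sign of the mean score

Fix $(\hat\theta,\hat v)$. Write $\xi_n=G+\eta$ and $A_n=G'+\eta'$, where $G,G'$ come from the path and $\eta,\eta'$ from the static errors. The variables $\eta$ and $\eta'$ are symmetric. They are also independent, because they involve disjoint frames.

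By Eq. (16), with $W$ belonging to the true shutter,

$$\kappa:=\langle GG'\rangle=\frac{4DH\epsilon}{\hat v\,\Gamma(2-2H)}\int_0^\infty p^{-2\epsilon}\,W(p)\,\phi(e^{-p})\,dp.$$

For $0<u<1$ we have $\sum_{j=0}^L(\hat\theta u)^j\ge(1-|\hat\theta|)/2$, and all $a_k$ are positive. Hence $\phi(u)\ge cu^2$, and $\kappa/\epsilon\ge c$ uniformly in $L$.

Apply Eq. (21) to the odd functions $F_1(y)=\langle\psi(y+\eta)\rangle$ and $F_2(y)=\langle\psi(y+\eta')\rangle$. This gives

$$\mu:=\langle d_n\rangle=\kappa\int_0^1{\Pr}_t\big(|G+\eta|<\sqrt L,\ |G'+\eta'|<\sqrt L\big)\,dt. \tag{22}$$

For $t<1$ the Gaussian pair has an everywhere positive density, so the integral is positive. This proves (a).

#### 2. Consistency

Take $H>1/2$. The other case follows by changing the sign of the scores.

The displacements are stationary and ergodic, and $r_0+2r_1=V(2)-V(1)>0$. So $(\hat\theta,\hat v)$ converges in probability to a point of $(-1,1)\times(0,\infty)$. With probability tending to one, it therefore takes one of $O(L^2)$ grid values in a fixed compact set. We first fix one such value.

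Since $\langle\xi_n^2\rangle\le C$ and $\langle A_n^2\rangle\le C\ln^2L$, the probability in Eq. (22) tends to one. Hence $\mu\ge c_0>0$ for large $N$.

For $k\ge6L$, the scores $d_n$ and $d_{n+k}$ involve disjoint static errors. After averaging over these, each score is a function of two Gaussian variables, with partial derivatives bounded by $\sqrt L$. Equation (21) then gives $|\mathrm{Cov}(d_n,d_{n+k})|\le CL^2k^{2H-2}$. For smaller $k$ the covariance is at most $L^2$. The sum $M_t$ of the first $t$ scores thus satisfies

$$\mathrm{Var}\,M_t\le CL^3t^{1+H}.$$

Let $t_*=mK/L$ and $t_j=\lceil t_*(1+c_0/(8L))^j\rceil$. There are $O(L^2)$ such points within the record. By Chebyshev's inequality, the bound $M_{t_j}\ge3\mu t_j/4$ holds at all of them and for all grid values, except with probability $O(L^7t_*^{H-1})\to0$. Since $|d_n|\le L$, interpolating between the $t_j$ gives

$$M_t\ge c_0t/2\quad\text{for all }t\ge t_*\text{ within the record.}$$

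This holds in particular for the grid value chosen by the calibration.

The $m$ runs span at least $t_*$ indices. Indeed, either they exhaust the record, or each reaches the barrier and so takes at least $K/L$ steps. At most $m$ scores are skipped, so

$$\sum_iR_i\ge\frac{c_0mK}{2L}-mL,\qquad\text{whence}\qquad \bar Z\ge\frac{c\sqrt m}{L}\to\infty.$$

By Eq. (20), $Z\to\infty$ in probability, which proves (b). ∎

### D. Hurst index close to one half: proof of Result 3

We use the following standard consequence of Le Cam's lemmas and the Neyman–Pearson lemma [23, Chs. 6 and 15]. Let $P_0,P_1$ be two sequences of laws such that, under $P_0$,

$$\ln\frac{dP_1}{dP_0}=aQ-\frac{a^2}2+o_P(1),\qquad Q\Rightarrow\mathcal N(0,1). \tag{23}$$

Then any statistic equal to $Q+o_P(1)$ under $P_0$ converges to $\mathcal N(a,1)$ under $P_1$. Moreover, tests of level $q$ under $P_0$ have limiting power at most $\Phi(|a|-z_q)$ under $P_1$.

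Let $P_1$ be the law of the displacements at $\epsilon=h/\sqrt N$. It suffices to find a Brownian law $P_0$ for which Eq. (23) holds with $a=h\sqrt I$ and $Z=Q+o_P(1)$.

#### 1. The closest Brownian motion

With $z=e^{i\omega}$ and $f$ from Eq. (6), define

$$\phi^\infty(z)=\sum_{k\ge2}\phi_k^\infty z^k=\frac{\sum_{k\ge2}a_kz^k}{\sqrt I\,(1-\theta z)^2},\qquad w=\frac{2\sqrt I}{v}\,\mathrm{Re}\,\phi^\infty.$$

Subscripts on functions of $\omega$ denote Fourier coefficients. We have $w_0=w_{\pm1}=0$ and $|w_k|\le C/|k|$. Two identities hold:

$$(f^2w)_k=2Dg_k\quad(k\ge2),\qquad \sum_{k\in\mathbb Z}(fw)_k^2=2I. \tag{24}$$

For the first, note that $f^2w$ is $v(1-\theta/z)^2\sum_ka_kz^k$ plus its complex conjugate, and the conjugate contains no positive powers of $z$. For $k\ge2$ the coefficient is therefore

$$v(a_k-2\theta a_{k+1}+\theta^2a_{k+2})=v(1-\theta)^2g_k=2Dg_k.$$

For the second, $fw$ is $\frac{1-\theta/z}{1-\theta z}\sum_ka_kz^k$ plus its conjugate. This function contains only positive powers of $z$, and its prefactor has modulus one. Parseval's identity gives the claim.

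Let $P_0$ be the centred stationary Gaussian law with covariances $r_k-\epsilon(f^2w)_k$ at lags $k=0,1$, and zero at higher lags. The two covariances converge to their Brownian values at $(D,\sigma^2)$. For Brownian motion the map $(D,\sigma^2)\mapsto(r_0,r_1)$ is linear and invertible, and $D,\sigma^2>0$. Hence, for large $N$, $P_0$ describes Brownian motion with the same shutter and Gaussian errors.

Write $\Sigma_0,\Sigma_1$ for the two covariance matrices and $\mathsf T[\cdot]$ for the $N\times N$ Toeplitz matrix of a function. The symbols $O_F$ and $o_F$ refer to the Frobenius norm. Equations (17) and (24) give

$$\Sigma_1-\Sigma_0=\epsilon\,\mathsf T[f^2w]+O_F(N^{-1/2}).$$

Because $\mathsf T[f]$ is tridiagonal, $\mathsf T[f^2w]$ and $\mathsf T[f]\mathsf T[w]\mathsf T[f]$ differ only in their first and last rows and columns, and hence by $O_F(1)$. Likewise $\mathsf T[w]\mathsf T[f]=\mathsf T[fw]+O_F(1)$. Further, $\Sigma_0-\mathsf T[f]\to0$ in operator norm, $\mathsf T[w]=O_F(\sqrt N)$, and the eigenvalues of $\Sigma_0$ stay away from $0$ and $\infty$. It follows that

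$$\mathsf E:=\Sigma_0^{-1/2}(\Sigma_1-\Sigma_0)\Sigma_0^{-1/2}=\epsilon\,\Sigma_0^{1/2}\mathsf T[w]\Sigma_0^{1/2}+o_F(1),\qquad \mathrm{tr}\,\big[(\mathsf T[w]\Sigma_0)^2\big]\sim2IN. \tag{25}$$

The operator norm of $\mathsf T[w]$ is $O(\ln N)$. The eigenvalues $\lambda_j$ of $\mathsf E$ thus obey $\max_j|\lambda_j|\to0$ and $\sum_j\lambda_j^2\to2h^2I$.

Let $\zeta_j$ be the coordinates of $\Sigma_0^{-1/2}\Delta$ in the eigenbasis of $\mathsf E$. Under $P_0$ they are independent standard normals, and

$$\ln\frac{dP_1}{dP_0}=\frac12\sum_j\left[\frac{\lambda_j\zeta_j^2}{1+\lambda_j}-\ln(1+\lambda_j)\right]=\frac12\sum_j\lambda_j(\zeta_j^2-1)-\frac{h^2I}2+o_P(1).$$

The first term on the right is asymptotically $\mathcal N(0,h^2I)$, by Lyapunov's theorem. By Eq. (25) and $\mathrm{tr}(\mathsf T[w]\Sigma_0)=0$, it equals $h\sqrt I\,Q+o_P(1)$, where

$$Q=\frac{\Delta^{\top}\mathsf T[w]\Delta}{2\sqrt{IN}}=\frac1{v\sqrt N}\sum_{n=1}^N\Delta_n\sum_{k=2}^{n-1}\phi_k^\infty\Delta_{n-k}.$$

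This establishes Eq. (23), and with it part (b). Equation (25) also gives $\langle Q^2\rangle\to1$.

#### 2. Calibration and clipping

From now on we work under $P_0$, where $\Delta_n$ is independent of the displacements up to index $n-2$. For adapted square-integrable variables $y_n$ with $\langle y_n|\mathcal F_{n-2}\rangle=0$, the even and the odd terms each form a martingale difference sequence. Hence

$$\Big\langle\Big(\sum_ny_n\Big)^2\Big\rangle\le2\sum_n\langle y_n^2\rangle. \tag{26}$$

Let $d_n'=v^{-1}\Delta_n\sum_{k=2}^{3L}\phi_k^\infty\Delta_{n-k}$ and $Q'=N^{-1/2}\sum_{n=n_0}^Nd_n'$. By Eq. (26),

$$\langle(Q-Q')^2\rangle\le C\Big[\frac{n_0}N+\sum_{k>3L}(\phi_k^\infty)^2\Big]\to0.$$

The displacements entering $Q'$ and the scores are independent of those used for calibration, and $(\hat\theta,\hat v)\to(\theta,v)$ in probability. Conditioning on the calibration, we may therefore treat $(\hat\theta,\hat v)$ as a deterministic convergent sequence.

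Then $\phi_k\to\phi_k^\infty$ in $\ell^2$. The variables $\xi_n$ and $A_n$ are independent Gaussians of bounded variance, and the clipping level diverges. It follows that $\langle d_n^4\rangle\le C$ and $\langle(d_n-d_n')^2\rangle\to0$. By Eq. (26),

$$N^{-1/2}\sum_nd_n=Q+o_P(1). \tag{27}$$

Finally, let $\nu_n=d_n^2+2d_nd_{n-1}$. Scores at distance two or more are uncorrelated, so $\langle Q'^2\rangle\to1$ implies $\langle\nu_n\rangle\to1$.

#### 3. The runs use almost the whole record

Let $n_*=\min(\tau_m+1,N)$, and let $\chi_n$ indicate that $n$ belongs to a run. Let $\Pi_n$ be the sum of that run up to index $n-2$, or zero if there is none. By Eq. (19), $\chi_n$ and $\Pi_n$ are $\mathcal F_{n-2}$-measurable, and $|\Pi_n|\le K$. Expanding the squares gives

$$\sum_iR_i^2=\sum_{n=n_0}^{n_*}\nu_n+2\sum_n\Pi_nd_n+O(mL^2).$$

The last term accounts for the skipped scores and the first score of each run. By Eq. (26), the second sum is $O_P(K\sqrt N)=o_P(N)$.

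The $\nu_n$ have bounded variance and are independent within each residue class modulo $3L+3$. Applying Doob's inequality to each class shows that their centred partial sums are uniformly $O_P(\sqrt{NL})$. Therefore

$$\sum_iR_i^2=n_*+o_P(N). \tag{28}$$

If $n_*<N$, all $m$ runs have reached the barrier, and $\sum_iR_i^2\ge m(K-L)^2=N(1-o(1))$. Together with Eq. (28), this gives

$$\frac{n_*}N\to1,\qquad \frac{\sum_iR_i^2}{mK'^2}\to1\qquad\text{in probability.} \tag{29}$$

The unused scores number at most $N-n_*+m$, whose mean is $o(N)$ by bounded convergence. Equation (26), the Cauchy–Schwarz inequality and $\langle d_n^4\rangle\le C$ then give $\sum_n(1-\chi_n)d_n=o_P(\sqrt N)$.

Since $K'\sqrt m\sim\sqrt N$, Eq. (27) yields $\bar Z=Q+o_P(1)$. By Eqs. (20) and (29), $Z=\bar Z+o_P(1)$. This proves part (a). ∎

### E. Strong noise and arbitrary stationary errors

To obtain Eq. (15), insert Eq. (7) in Eq. (8), sum the geometric series over $k$, and rescale both integration variables by $1-\theta$. For $\theta\ge0$ we have $W(p)e^{-2p}(1-\theta e^{-p})^{-2}\le C(1-\theta+p)^{-2}$, with $C$ independent of $\theta$. Dominated convergence and the Mellin transform give

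$$\lim_{\theta\to1}\frac{I}{1-\theta}=\int_0^\infty\!\!\int_0^\infty\frac{dy\,dy'}{(y+y')(1+y)^2(1+y')^2}=\frac{\pi^2}2\int_{-\infty}^\infty\frac{t^2+1/4}{\cosh^3\pi t}\,dt=\frac{\pi^2-4}8.$$

It remains to note that $1-\theta\sim\sqrt{2D}/\sigma$.

For the impossibility statement of Sec. II E, let $\varrho$ be the spectral measure of the recorded FBM displacements. It has no atom at zero, since $r_k\to0$. Consider Brownian motion with diffusion coefficient $\delta$, observed with a stationary Gaussian error of spectral measure

$$\frac{\mathbf 1\{|\omega|>\delta\}}{|1-e^{i\omega}|^2}\,\varrho(d\omega).$$

As $\delta\to0$, the covariance matrix of its $N$ displacements converges to that of the FBM model, which is positive definite. The laws therefore converge in total variation. A rejection probability of at most $q$ for every $\delta$ passes to the limit. ∎
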